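\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lel}{\preccurlyeq}
\newcommand{\gel}{\succcurlyeq}
\newenvironment{pf}{\par\noindent{\em Proof.} }{\hfill$\Box$\par\medskip}

\title{On the semi-parametric estimation of the memory\\ of ARCH($\infty$) processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax exponent is determined for the estimation of the memory parameter $d$ of a stationary ARCH($\infty$) process whose coefficients are only known to satisfy $a_j=cj^{-1-d}(1+O(j^{-\beta}))$, for all $\beta\geq1/2$ and for smaller $\beta$ down to an explicit threshold. The rate improves as the tails of the process get heavier, and it is attained without knowledge of $\beta$ or of the tails. For integrated processes such as FIGARCH and $\beta\geq1/2$, it is $n^{-\beta/(2\beta+d)}$ up to logarithms, which is faster than the optimal rate for Gaussian long memory series.
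\end{abstract}

\section{Introduction}

ARCH models with slowly decaying coefficients are fitted to financial returns largely for the sake of one number, the exponent of the decay. An ARCH($\infty$) process satisfies
\begin{equation}\label{eq:arch}
X_t=\sigma_tz_t\;,\qquad \sigma_t^2=a_0+\sum_{j=1}^\infty a_jX_{t-j}^2\;,
\end{equation}
where $a_0>0$ and $\{z_t\}$ is i.i.d.\ with $\E[z_0^2]=1$. It has memory parameter $d\in(0,1)$ if, for some $c,\beta>0$,
\begin{equation}\label{eq:decay}
a_j=c\,j^{-1-d}\{1+O(j^{-\beta})\}\;.
\end{equation}
Write $A_p=\sum_{j\geq1}a_j^p$. The process is called integrated, or IARCH($\infty$), if $A_1=1$. The main example is the FIGARCH process of \cite{BBM}, for which $1-\sum_{j\geq1}a_jx^j$ is $(1-x)^d$ times a rational function, and $\beta=1$.

Douc, Roueff and Soulier \cite{DRS} showed that (\ref{eq:arch}) has a stationary solution with $\E|X_0|^{2p}<\infty$ as soon as $A_p\,\E|z_0|^{2p}<1$ for some $p\leq1$, and so obtained the first stationary FIGARCH processes. Their list of open problems ends with the semi-parametric estimation of $d$, that is, its estimation without a finite dimensional model for the coefficients.

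The available theory for these coefficients is parametric. Robinson and Zaffaroni \cite{RZ} studied the Gaussian pseudo-likelihood, and Hafner and Preminger \cite{HP} weakened their moment assumptions. In the semi-parametric model of \cite{LM}, the unknown function is the news impact curve, and the lag weights remain parametric. The semi-parametric theory of long memory, on the other hand, is spectral. If the spectral density of a Gaussian series is $c|x|^{-2d}\{1+O(|x|^\beta)\}$ near zero, the optimal rate is $n^{-\beta/(2\beta+1)}$ \cite{GRS}, and spectral estimators extend to stochastic volatility and exponential GARCH models \cite{HMS}. They do not apply to the squares of (\ref{eq:arch}). When these have finite variance, their autocovariances are summable \cite{GKL,GS}, and in the integrated case they have infinite mean. (The finite variance long memory solutions of \cite{GSS} require $a_0=0$.) For the related Hawkes processes with power-law kernels, minimax results have recently been obtained for a different parameter, the branching ratio \cite{HM}. We know of no upper or lower bound for the estimation of $d$ under (\ref{eq:decay}) alone.

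This paper gives matching bounds. Let $\kappa$ be the supremum of the $p\leq2$ for which $\E|X_0|^{2p}<\infty$. For $\beta\geq1/2$, the optimal rate based on $X_1,\dots,X_n$ is, up to arbitrarily small powers of $n$,
\[
n^{-\beta/\{2\beta-1+\kappa(1+d)\}}\;.
\]
This is $n^{-\beta/(2\beta+2d+1)}$ if the fourth moment is finite, and $n^{-\beta/(2\beta+d)}$ in the integrated case. Heavy tails help because a large value $X_s^2=x$ governs the volatility for about $x^{1/(1+d)}$ steps, during which the coefficients are clearly visible. The core of the proof is that the information matrix of all the lags is diagonal up to small factors. No mixing property is used.

Section~\ref{sec:main} contains the general theorem and its proof. In Section~\ref{sec:iarch}, the gap between the bounds is reduced to powers of $\log n$ for IARCH($\infty$) processes, and the result is applied to FIGARCH. What is left unsettled is listed in Section~\ref{sec:open}.

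\section{The minimax rate for ARCH($\infty$) processes}\label{sec:main}

Put $\xi_t=z_t^2$ and let $\F_t$ be generated by $\{z_s,\,s\leq t\}$. We assume throughout that
\[
\E[\xi_0]=1\;,\qquad 0<\mathrm{var}(\xi_0)<\infty\;.
\]
For $s<t$, define the sum over chains
\[
V(s,t)=\sum_{r\geq1}\ \sum_{s=t_0<\dots<t_r=t}\ \prod_{i=1}^ra_{t_i-t_{i-1}}\prod_{i=1}^{r-1}\xi_{t_i}\;.
\]
By the ARCH($\infty$) process we mean the solution of (\ref{eq:arch}) given by the Volterra series
\[
\sigma_t^2=a_0\Big\{1+\sum_{s<t}\xi_sV(s,t)\Big\}\;,
\]
and we write $\PP_a$ for its law.

Let $\mathcal A_\beta$ be the set of sequences $a$ with $a_0>0$ and $a_j=cj^{-1-d}e^{r_j}$ for $j\geq1$, where $c>0$, $0<d<1$ and $\sup_jj^\beta|r_j|<\infty$. Our results are local around a sequence $a^\circ\in\mathcal A_\beta$. Its neighbourhoods and its moment index are
\begin{gather*}
\U_\rho=\Big\{a\in\mathcal A_\beta:\ |a_0-a_0^\circ|+|c-c^\circ|+|d-d^\circ|+\sup_jj^\beta|r_j-r_j^\circ|\leq\rho\Big\}\;,\\
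\kappa=\sup\{p\leq2:\ \E_{a^\circ}[\sigma_0^{2p}]<\infty\}\;.
\end{gather*}
We assume that
\begin{equation}\label{eq:kappa}
\kappa>1/(1+d^\circ)\;.
\end{equation}
This holds if $A_1<1$, and more generally under the condition of \cite{DRS}, since $A_p<\infty$ forces $p(1+d^\circ)>1$. Lemma~\ref{lem:mom} below shows that the process then exists throughout a neighbourhood of $a^\circ$. Define
\begin{equation}\label{eq:gamma}
\gamma=\gamma(d)=\min\Big\{\frac{\beta}{2\beta-1+\kappa(1+d)}\,,\ \frac{2\beta}{\kappa(2\beta+2d+1)}\,,\ \beta\Big\}\;.
\end{equation}
The first term is the smallest when $\beta\geq1/2$.

For the lower bound only, we need the Kullback--Leibler divergence between the laws of $z_0$ and $\sqrt x\,z_0$ to satisfy
\begin{equation}\label{eq:KL}
\mathrm{KL}(z_0\,\|\,\sqrt x\,z_0)=O\{(x-1)^2\}\;,\qquad x\to1\;,
\end{equation}
as it does for Gaussian and Student innovations. The estimator $\hat d_n$, defined in Section~\ref{sec:est}, depends only on $X_1,\dots,X_n$ and on one tuning integer $B$.

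\begin{thm}\label{thm:main}
Let $\beta>0$ and let $a^\circ\in\mathcal A_\beta$ satisfy (\ref{eq:kappa}).
\begin{enumerate}[(i)]
\item There is a constant $C$ such that, for every small enough $\varepsilon>0$, there is $\rho>0$ for which the estimator with $B=\lceil n^\varepsilon\rceil$ satisfies
\[
\lim_{n\to\infty}\ \sup_{a\in\U_\rho}\PP_a\big(|\hat d_n-d|>n^{-\gamma(d)+C\varepsilon}\big)=0\;.
\]
\item Assume (\ref{eq:KL}) and $\kappa(2\beta+2d^\circ+1)\geq2$; the latter is automatic if $\beta\geq1/2$. Then, for every $\varepsilon>0$ and every small enough $\rho>0$,
\[
\liminf_{n\to\infty}\ \inf_{d_n^*}\ \sup_{a\in\U_\rho}\PP_a\big(|d_n^*-d|>n^{-\gamma(d)-\varepsilon}\big)\geq\frac12\;,
\]
where the infimum is over all functions $d_n^*$ of $X_1,\dots,X_n$.
\end{enumerate}
\end{thm}

The rest of this section is the proof.

\subsection{The estimator}\label{sec:est}

We first estimate the sums $T_m=\sum_{m\leq j<2m}a_j$, for $m$ a power of two (``dyadic''), and then fit a power law to them.

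Let $k=\lceil\log^2n\rceil$ and $\ell=\lfloor n/(2B)\rfloor$, and let $M$ be the largest power of two not exceeding $\ell/B$. Cut the last $B\ell$ observation times into consecutive blocks $J_1,\dots,J_B$ of length $\ell$. Put
\[
v_t=1+\sum_{j=1}^kX_{t-j}^2\;,\qquad \mathbf X_b=(X_{t-j}^2/v_t)_{t\in J_b,\,1\leq j<M}\;,\qquad G_b=\mathbf X_b^\top\Pi_b\mathbf X_b\;,
\]
where $\Pi_b$ is the orthogonal projection of $\R^{J_b}$ whose kernel consists of the vectors $(P(t)/v_t)_{t\in J_b}$, with $P$ a polynomial of degree at most $k$. These polynomials will absorb the unobserved past. The lags $j\geq M$ are removed with trial values $(c',d')$:
\[
\mathbf y_b(c',d')=\Big(v_t^{-1}\Big\{X_t^2-\sum_{M\leq j<t}c'j^{-1-d'}X_{t-j}^2\Big\}\Big)_{t\in J_b}\;.
\]

Let $D$ range over the $O(\log^2n)$ diagonal matrices with entries $D_j=\ell\min(j^\nu,\ell^{\nu'})$, $1\leq j<M$, where $\nu,\nu'\in[0,3]$ are multiples of $1/\lceil\log n\rceil$. Write $\|u\|_*^2=u^\top D^{-1}u$. Given $D$ and a dyadic $m<M$, let $u_1$ be the indicator vector of $[m,2m)$ and set
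\begin{equation}\label{eq:rec}
\delta^{(b)}=D^{-1}u_b\;,\qquad u_{b+1}=u_b-\alpha_bG_b\delta^{(b)}\;,\qquad w_b=\Pi_b\mathbf X_b\delta^{(b)}\;,
\end{equation}
where $\alpha_b\in[0,1]$ minimises $\|u_{b+1}\|_*$. For each $m$, keep the matrix $D$ for which $\omega_m=\|u_1\|_*+\|u_{B+1}\|_1$ is smallest, and define
\[
\hat T_m(c',d')=\sum_{b=1}^B\alpha_b\langle w_b,\mathbf y_b(c',d')\rangle\;,\qquad T_m(c',d')=c'\sum_{m\leq j<2m}j^{-1-d'}\;.
\]

With $m_0=2^{\lfloor\sqrt{\log n}\rfloor}$, take as pilot estimate $\tilde d=\log_2\{\hat T_{m_0}(0,1)/\hat T_{2m_0}(0,1)\}$. Call a pair $(c',d')$ \emph{$\beta'$-admissible} if $0\leq c'\leq\log n$, $|d'-\tilde d|\leq1/\log n$ and
\[
|\hat T_m(c',d')-T_m(c',d')|\leq B^7\big(\omega_m+m^{-\tilde d-\beta'}\big)\quad\text{for all dyadic }m<M\;.
\]
Take the largest $\beta'\in[0,n]$ for which an admissible pair exists, and let $\hat d_n$ be the smallest $d'$ in such a pair. If some step is undefined, set $\hat d_n=0$.

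The recursion (\ref{eq:rec}) is a blockwise, preconditioned form of the online debiasing of Deshpande, Mackey, Syrgkanis and Taddy \cite{DMST}. Weights such as $1/v_t$ are familiar from the estimation of finite order ARCH models \cite{HL}, and the choice of $\beta'$ follows Lepski's principle \cite{Lep}.

\subsection{Moments and large values}

From now on $\rho$ is small, and all bounds are uniform in $a$. The signs $\lesssim$ and $\asymp$ hide constant factors. Put $Z(s,t)=V(s,t)\xi_t$, $Z(s,s)=1$, $V_j=V(0,j)$, $Z_j=Z(0,j)$ and $S=\sum_{j\geq0}Z_j$. By time reversal, $\sigma_0^2$ has the law of $a_0S$. Fix $q$ with $1/(1+d^\circ)<q<\kappa\wedge1$.

\begin{lem}\label{lem:mom}
\begin{enumerate}[(i)]
\item For some $\theta>0$, the sum $\bar S$ built on the coefficients $\bar a_j=a_j^\circ(ej)^\theta$ satisfies $\E[\bar S^q]<\infty$.
\item $\E[Z_j^q]\leq\E[V_j^q]\lesssim a_j^q$ for $j\geq1$.
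\item For each $p<\kappa$, there is $\rho>0$ such that $\E[S^p]$ is bounded on $\U_\rho$.
\item If $A_1=1$, then $\E[S^p]\lesssim1/(1-p)$ for $q\leq p<1$. In particular, $\kappa=1$ if $a^\circ$ is integrated.
\end{enumerate}
\end{lem}

\begin{pf}
The variables $Z_j$ are the partition functions of a disordered pinning model, and we use the decomposition of \cite[Proposition 2.5]{DGLT}. Fix an integer $K$. For $j\geq K$, let $W_j=\xi_j\sum_{i<K}Z_ia_{j-i}$, and let $\Phi(p)=\sum_{j\geq K}\E[W_j^p]$. Cutting each chain at its first point beyond $K-1$ gives, for $N\geq K$ and $p\leq1$,
\begin{equation}\label{eq:cut}
Z_N=\sum_{j=K}^NW_jZ(j,N)\;,\qquad \E[Z_N^p]\leq\sum_{j=K}^N\E[W_j^p]\,\E[Z_{N-j}^p]\;.
\end{equation}
Under $a^\circ$, we have $\E[W_{K+i}^q]\leq\E[Z_{K+i}^q]\to0$ as $K\to\infty$, and also $\E[W_{K+i}^q]\lesssim(i+1)^{-q(1+d^\circ)}\E[S^q]$. By dominated convergence, we can fix $K$ such that $\Phi(q)<1/2$. This inequality persists for $\bar a$ if $\theta$ is small. It then holds for all smaller sequences, in particular on $\U_\rho$. Summing (\ref{eq:cut}) over $N$ gives $\E[S^p]\lesssim1/\{1-\Phi(p)\}$ whenever $p\leq1$ and $\Phi(p)<1$. This proves (i).

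If a nonnegative sequence satisfies $g_j\lesssim j^{-x}$ with $0<x\leq2$, and has total mass $\Phi$, then its convolution powers satisfy
\begin{equation}\label{eq:conv}
(g^{*r})_j\leq r\Phi^{r-1}\max_{i\geq j/r}g_i\lesssim r^3\Phi^{r-1}j^{-x}\;.
\end{equation}
Iterating (\ref{eq:cut}) and applying this to $g_j=\E[W_j^q]$ proves (ii).

On $\U_\rho$ we have $a_j\leq(a_j^\circ)^{1-x}\bar a_j^x$ with $x=O(\rho)$. H\"older's inequality for the sum over chains gives $S\leq(S^\circ)^{1-x}\bar S^x$, where $S^\circ$ is built on $a^\circ$. H\"older's inequality for the expectation then gives (iii).

If $A_1=1$, then $\Phi(1)$ is the probability that a renewal process with steps distributed as $\{a_j\}_{j\geq1}$ ever exceeds $K-1$. Thus $\Phi(1)=1$, and convexity gives $1-\Phi(p)\geq(1-p)/2$. Since $\E[S]=\sum_{r\geq0}A_1^r=\infty$, (iv) follows.
\end{pf}

The remainder of the proof involves a loss parameter $\lambda=\lambda_n\geq\log n$. It will be a small power of $n$ here, and $\log n$ in Section~\ref{sec:iarch}. We write $Y\lel Y'$ if $Y\leq\lambda^CY'$ for large $n$. \emph{Exponents denoted by $C$ depend only on $a^\circ$, $\beta$ and the law of $z_0$, and not on the choice of $\lambda$.} We say that $Y\lel Y'$ holds \emph{with high probability} (w.h.p.) if, for every $K$, there is $C$ such that $\PP(Y>\lambda^CY')\leq\lambda^{-K}$ for large $n$. Such bounds come from Markov's inequality, and $O(\log n)$ of them can be imposed at once.

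We use the following two properties.
\begin{enumerate}
\item[(M)] There is $p=p_n\in[q,\kappa)$, with $p\geq(3\kappa+1)/4$ if $\kappa>1$, such that $n^{\kappa-p}\leq\lambda$ and $\E[\sigma_0^{2p}]\lesssim\lambda$.
\item[(S)] If $\kappa<2$, then $\max_{1\leq t\leq y}\sigma_t^2\gel y^{1/\kappa}$ w.h.p., uniformly in $1\leq y\leq n$.
\end{enumerate}

\begin{lem}\label{lem:MS}
If $\lambda=n^\eta$ with $\eta>0$ small, then (M) and (S) hold on $\U_\rho$ for some $\rho>0$.
\end{lem}

\begin{pf}
For (M), take $p=\kappa-\eta$ in Lemma~\ref{lem:mom}(iii).

Let $\kappa<2$. We claim that, under $a^\circ$, $V^*=\sup_jV_j$ has no moment of order greater than $\kappa$. The martingale $\mathcal M_N=\sum_{j=1}^NV_j(\xi_j-1)$ converges to $(1-A_1)S-1$, and its predictable variation is $\lesssim V^*S$. If the claim failed, H\"older's inequality would give $\E[(V^*S)^{p'/2}]<\infty$ for some $p'\in(\kappa,2)$. The inequality $\E[\sup_N|\mathcal M_N|^{p'}]\lesssim\E[\langle\mathcal M\rangle_\infty^{p'/2}]$ \cite{Bur} would then make $\mathcal M$ bounded in $L^{p'}$. If $A_1\neq1$, this contradicts the definition of $\kappa$. If $A_1=1$, then $p'>1$, and a centred uniformly integrable martingale would converge to $-1$. This proves the claim.

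Put $\kappa'=\kappa+\eta$. By the claim, there are $x>1$ and $K$ such that $\PP_{a^\circ}(\max_{j\leq K}\xi_0V_j>2x)\geq x^{-\kappa'}$. On a small enough $\U_\rho$, the same holds with $x$ in place of $2x$. Now $\sigma_{s+j}^2\geq\sigma_s^2\,\xi_sV(s,s+j)$, and the last factor depends only on $\xi_s,\dots,\xi_{s+j-1}$. So we may restart with fresh innovations at the first $j$ at which this factor exceeds $x$, as is done for directed polymers \cite{JL}. Hence any $rK+1$ consecutive times carry an event of probability at least $x^{-\kappa'r}$, determined by their own innovations, on which $\sigma_t^2$ reaches $a_0x^r$.

For $y\geq\lambda$, take the largest $r$ with $x^{\kappa'r}\leq y/\lambda$. There are $\gtrsim y/\log n$ independent trials in $[1,y]$, each of success probability at least $\lambda/y$. Thus, w.h.p., $\max_{t\leq y}\sigma_t^2\gtrsim(y/\lambda)^{1/\kappa'}\geq\lambda^{-6}y^{1/\kappa}$. For $y<\lambda$, (S) follows from $\sigma_t^2\geq a_0$.
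\end{pf}

From here on we work on any subset of $\U_\rho$ on which (M) and (S) hold uniformly. Whenever $B$ is involved, we assume that
\begin{equation}\label{eq:B}
\lambda^{C_0}\leq B\leq n^{1/C_0}
\end{equation}
for a large enough exponent $C_0$. By (M), replacing $p$ with $\kappa$ in the powers of $n$ that occur below costs only a factor $\lambda^C$.

Let $\zeta_t=X_t^2-\sigma_t^2$. Put $\mu=0$ if $\kappa\leq1$, and $\mu=\E[X_0^2]$ if $\kappa>1$. In the second case $A_1<1$, and
\[
X_t^2-\mu=\sum_{j\geq0}\psi_j\zeta_{t-j}\;,\qquad\text{where}\quad\sum_{j\geq0}\psi_jx^j=\Big(1-\sum_{j\geq1}a_jx^j\Big)^{-1}\;.
\]
Here $\psi_0=1$, and $\psi_j\lesssim a_j$ by (\ref{eq:conv}). For deterministic vectors $g_s$ in a Euclidean space and for $y\leq n$, we have w.h.p.
\begin{equation}\label{eq:sums}
\Big\|\sum_sg_s(X_s^2-\mu)\Big\|_2\lel\Big(\sum_s\|g_s\|_2^p\Big)^{1/p}\;,\qquad
\max_{t\leq y}\Big|\sum_{s=1}^t(X_s^2-\mu)\Big|\lel y^{1/\kappa}\;.
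\end{equation}
For $\kappa\leq1$, this follows from the subadditivity of $x\mapsto x^p$. For $\kappa>1$, use Minkowski's inequality in $j$, then Doob's inequality and the bound $\E\|\sum_sY_s\|_2^p\lesssim\sum_s\E\|Y_s\|_2^p$, which holds for martingale differences when $1<p\leq2$.

Finally, $a_{i+j}\lesssim a_j$ and $\sum_{0<i<j}a_ia_{j-i}\lesssim a_j$. Therefore
\begin{equation}\label{eq:row}
\sum_{j\geq1}a_j(\sigma_{t-j}^2+X_{t-j}^2)\lesssim\sigma_t^2\;,
\end{equation}
and iterating (\ref{eq:arch}) from time $t$ back to a time $s<t$ gives
\begin{equation}\label{eq:force}
\sigma_t^2=\varphi_t+\sum_{s<r<t}\varphi_r\,\xi_rV(r,t)\;,\qquad
\varphi_r=a_0+\sum_{i\leq s}a_{r-i}X_i^2\lesssim\sigma_{s+1}^2\;.
\end{equation}

\subsection{The information matrix}

The next two lemmas show that the information carried by $N$ observations is essentially diagonal, with entries
\[
I_j(N)=N\,(j^{1+d}\wedge N^{1/\kappa})^{2-\kappa}\;.
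\]

\begin{lem}\label{lem:up}
Let $N\leq n$. With high probability, simultaneously for all $\delta\in\R^N$,
\[
\sum_{t=1}^N\sigma_t^{-4}\Big\{\sum_{j=1}^N\delta_j(X_{t-j}^2-\mu)\Big\}^2\lel\sum_{j=1}^NI_j(N)\,\delta_j^2\;.
\]
\end{lem}

\begin{pf}
At the cost of a factor $O(\log n)$, we may assume that $\delta$ is supported on a dyadic range $[m,2m)$. Put $x=m^{1+d}\wedge N^{1/\kappa}$ and write $X_s^2-\mu=Y_s+Y_s'$, where $Y_s=X_s^2$ if $\kappa\leq1$, and $Y_s=\sum_j\psi_j\zeta_{s-j}\ind\{\sigma_{s-j}^2>x\}$ if $\kappa>1$.

By (\ref{eq:row}), $|Y_s|\lesssim\sigma_s^2+X_s^2$. By (\ref{eq:row}) again, the matrix with entries $|Y_{t-j}|/\sigma_t^2$, for $t\leq N$ and $j\in[m,2m)\cap[1,N]$, has row sums $\lesssim m^{1+d}$. Its entries are therefore $\lesssim|Y_{t-j}|\wedge m^{1+d}$, and all its row and column sums are
\[
\lesssim\Sigma:=\sum_{|s|\leq N}|Y_s|\wedge m^{1+d}\;.
\]
We have $\Sigma\lel Nx^{1-\kappa}$ w.h.p. Indeed, if $\kappa>1$, then $\E|Y_s|\lesssim x^{1-p}\E[\sigma_0^{2p}]$. If $\kappa\leq1$ and $x=m^{1+d}$, the same bound holds for $\E[X_s^2\wedge x]$. If $\kappa\leq1$ and $x=N^{1/\kappa}$, use (\ref{eq:sums}). By Schur's test, the squared operator norm of the matrix is $\lesssim(m^{1+d}\wedge\Sigma)\,\Sigma\lel Nx^{2-\kappa}$, as required.

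It remains to treat $Y'$ when $\kappa>1$. By Parseval's identity on $\mathbb Z/4N\mathbb Z$,
\[
\sum_{t=1}^N\Big(\sum_j\delta_jY'_{t-j}\Big)^2\leq\|\delta\|_2^2\ \max_{0\leq l<4N}\Big|\sum_{|s|\leq N}Y_s'\,e^{2\pi\mathrm ils/(4N)}\Big|^2\;.
\]
Martingale differences $\Delta_s$ with values in $\ell^r$, $r\geq2$, satisfy $\E\|\sum_s\Delta_s\|_r^2\leq(r-1)\sum_s\E\|\Delta_s\|_r^2$ \cite{Pin}. Take $r=\log n$ and use Minkowski's inequality over the $\psi_j$. The expectation of the maximum is then
\[
\lesssim N\log n\ \E[\sigma_0^4\ind\{\sigma_0^2\leq x\}]\leq N\log n\ x^{2-p}\,\E[\sigma_0^{2p}]\lel Nx^{2-\kappa}\;.
\]
Since $\sigma_t^2\geq a_0$, the proof is complete.
\end{pf}

The converse is needed only for one predictable direction at a time.

\begin{lem}\label{lem:low}
There is an event $\Omega$ with $\PP(\Omega)\to1$ such that, for each $\F_0$-measurable $\delta\in\R^{M-1}$, the inequality
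\begin{equation}\label{eq:low}
\min_{\deg P\leq k}\ \sum_{t=1}^\ell\sigma_t^{-4}\Big\{\sum_{j<M}\delta_jX_{t-j}^2-P(t)\Big\}^2\gel\sum_{j<M}I_j(\ell)\,\delta_j^2
\end{equation}
holds on $\Omega$ outside a set of probability at most $n^{-2}$.
\end{lem}

\begin{pf}
Write $I_j=I_j(\ell)$, $\|\delta\|_I^2=\sum_{j<M}I_j\delta_j^2$ and $U_t=\sum_j\delta_jX_{t-j}^2$, with $\delta_j=0$ for $j\geq M$. Probabilities involving $\delta$ are taken given $\F_0$, so we treat $\delta$ as fixed, with $\|\delta\|_I=1$.

We shall place $R$ disjoint cells in $[1,\ell]$ and declare some of them \emph{usable}. Each cell will be usable with unconditional probability at least $1-\lambda^{-2}$. For a fixed $P$, a usable cell will contribute $\gel1/R$ to the sum in (\ref{eq:low}), with conditional probability at least some $\pi\gel1$. Steps 1 and 2 do this for $\kappa<2$, and Step 3 for $\kappa=2$.

\smallskip\noindent{\em Step 1: the response to one observation.}
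For $s<t$, $U_t$ is an affine function of $\xi_s$ with slope $\sigma_s^2F(s,t)$, where $F(s,t)=\sum_{s\leq r<t}Z(s,r)\delta_{t-r}$. Put $H(s,t)=a_{t-s}F(s,t)/V(s,t)$, which is a function of $\xi_{s+1},\dots,\xi_{t-1}$. We show that there is a dyadic $m<M$, depending on $\delta$, such that
\begin{equation}\label{eq:scale}
\PP\Big(I_m\sum_{m\leq j<2m}H(0,j)^2\gtrsim\frac1{\log n}\Big)\gtrsim\frac1{\log n}\;.
\end{equation}
Decomposing chains at their first step gives
\[
\delta_j=F(0,j)-\sum_{0<i<j}a_i\xi_iF(i,j)\;.
\]
By Lemma~\ref{lem:mom}(ii), the part of the sum with $i\geq i_0$ has $q$-th moment
\[
\lesssim\tau_j^q:=\sum_{i_0\leq r<j}a_r^q|\delta_{j-r}|^q\;,
\]
with a constant independent of $i_0$. By the same lemma, the ratios $V(i,j)/a_{j-i}$ are tight. Hence there are constants $K_1$, independent of $i_0$, and $K_2=K_2(i_0)$ such that, for each $j$, with probability at least $3/4$,
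\begin{equation}\label{eq:inv}
(|\delta_j|-K_1\tau_j)_+\leq K_2\sum_{0\leq i<i_0\wedge j}|H(i,j)|\;.
\end{equation}

Next, $\|\tau\|_I\to0$ as $i_0\to\infty$, uniformly in $\delta$ and $n$. To see this, note that $I_j/I_i\leq(j/i)^\nu$ for $i\leq j$, where $\nu=(1+d)(2-\kappa)$. By Jensen's inequality, the terms $r\leq j/2$ of $\tau_j$ contribute $\lesssim(\sum_{r\geq i_0}a_r^q)^{2/q}$ to $\|\tau\|_I^2$. By H\"older's inequality, the terms $r>j/2$ contribute
\[
\lesssim\sum_{j>i_0}a_j^2\Big\{\sum_{i<j}(j/i)^{\nu q/(2-q)}\Big\}^{2/q-1}\lesssim\sum_{j>i_0}j^{-2-2d+\max(\nu,\,2/q-1)}\log^3j\;.
\]
This series converges, because $\nu$ and $2/q-1$ are both less than $1+2d$.

Fix $i_0$ such that $K_1\|\tau\|_I\leq1/2$. Then $\sum_{j<M}I_j(|\delta_j|-K_1\tau_j)_+^2\geq1/4$. By Markov's inequality, with probability at least $1/2$ the indices $j$ satisfying (\ref{eq:inv}) carry half of this sum. In that case
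\[
\sum_{0\leq i<i_0}\ \sum_{1\leq j<M}I_jH(i,i+j)^2\gtrsim1\;.
\]
The pigeonhole principle, over $i$ and the dyadic ranges of $j$, and shift invariance give (\ref{eq:scale}).

\smallskip\noindent{\em Step 2: cells when $\kappa<2$.}
With this $m$, put $x=m^{1+d}\wedge\ell^{1/\kappa}$ and $y=\max(m,\lfloor x^\kappa/\lambda^K\rfloor)$, where $K$ is chosen in Step 4. Note that $y^{1/\kappa}\leq m^{1+d}$. We use $R=\lfloor\ell/(3y)\rfloor\gtrsim\lambda^K$ cells of length $3y$. A cell $(t_0,t_0+3y]$ is usable if some $s\in(t_0,t_0+y]$ satisfies
\begin{equation}\label{eq:usable}
\lambda^{-C}y^{1/\kappa}\leq\sigma_s^2\leq\lambda^Cm^{1+d}\;,\qquad\sum_{i<s}\Big(1+\frac{s-i}m\Big)^{-1-d}X_i^2\leq\lambda^Cm^{1+d}\;.
\end{equation}
With high probability, the first inequality holds for some $s$, by (S), and the second holds for all $s$, by (M). The third also holds for all $s$: the terms $i\leq t_0$ add up to $\lesssim m^{1+d}\sigma_{t_0+1}^2$, and the others to $\lel\mu m+y^{1/\kappa}$, by summation by parts and (\ref{eq:sums}). So a cell is usable with probability at least $1-\lambda^{-2}$, for an exponent $C$ that does not depend on $K$.

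In a usable cell, let $s$ be the first time satisfying (\ref{eq:usable}). This is a predictable time. For $i\leq s<r\leq s+2m$, we have $a_{r-i}\lesssim a_{r-s}\{1+(s-i)/m\}^{-1-d}$. Hence, in (\ref{eq:force}), $\varphi_r\lel(1+\xi_s)m^{1+d}a_{r-s}$. Since $V(s,t)=a_{t-s}+\sum_{s<r<t}a_{r-s}\xi_rV(r,t)$, we get
\begin{equation}\label{eq:after}
\sigma_t^2\lel(1+\xi_s)\,V(s,t)/a_{t-s}\;,\qquad m\leq t-s<2m\;.
\end{equation}
For these $t$, the vector with entries $\{U_t-P(t)\}a_{t-s}/V(s,t)$ has the form $\mathbf A+\xi_s\sigma_s^2\mathbf H$, where $\mathbf H=(H(s,t))_t$ and neither $\mathbf A$ nor $\mathbf H$ involves $\xi_s$. As $\xi_0$ is not degenerate, its law charges two bounded sets at positive distance from each other. By the triangle inequality, the norm of the vector is $\gtrsim\sigma_s^2\|\mathbf H\|_2$ for all $\xi_s$ in at least one of these sets.

Combine this with (\ref{eq:scale}), (\ref{eq:usable}) and (\ref{eq:after}). Given $\F_{s-1}$, with probability at least $\pi\asymp1/\log n$, the cell contributes
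\[
\gel\frac{y^{2/\kappa}}{I_m}=\frac y\ell\cdot\frac{y^{2/\kappa-1}}{x^{2-\kappa}}\gel\frac1R\;.
\]

\smallskip\noindent{\em Step 3: cells when $\kappa=2$.}
Now $I_j=\ell$. We use $R=\lfloor\ell/(2M)\rfloor\gtrsim B$ cells $(t_0,t_0+2M]$. A cell is usable if $\sigma_{t_0+1}^2\leq\lambda^C$, with $C$ large. In a usable cell we work given $\F_{t_0}$. By (\ref{eq:force}) and (M), the conditional $p$-th moments of $\sigma_t^2$, $t>t_0$, are then $\lel1$.

Let $g=\delta*\psi$. Then $\|g\|_2\lesssim\|\delta\|_2$. Since $\delta_j=g_j-\sum_{0<i<j}a_ig_{j-i}$, we also have $\sum_{j<M}g_j^2\geq\|\delta\|_2^2/4$. For $t$ in the second half of the cell, $U_t-P(t)$ is the sum of an $\F_{t_0}$-measurable term and of $\Xi=\sum_{1\leq j<t-t_0}g_j\zeta_{t-j}$. Burkholder's square function inequalities \cite{Bur} and the bound $|\zeta_r|\geq a_0|\xi_r-1|$ give
\[
\|\Xi\|_{L^{3/2}}\gtrsim\|\delta\|_2\;,\qquad\|\Xi\|_{L^{7/4}}\leq\|\Xi\|_{L^p}\lel(2M)^{1/p-1/2}\|g\|_2\lel\|\delta\|_2\;.
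\]
Since $\Xi$ is centred, it follows that $\|U_t-P(t)\|_{L^{3/2}}\gtrsim\|\delta\|_2$ and $\|U_t-P(t)\|_{L^{7/4}}\lel\|U_t-P(t)\|_{L^{3/2}}$. By the Paley--Zygmund inequality, $|U_t-P(t)|\gtrsim\|\delta\|_2$ with probability at least $4\pi$, for some $\pi\gel1$. By Markov's inequality, $\sigma_t^2\lel1$ with probability at least $1-2\pi$.

The expected proportion of times $t$ at which both events occur is at least $2\pi$. So this proportion is at least $\pi$ with probability at least $\pi$. The cell then contributes $\gel M\|\delta\|_2^2=M/\ell\asymp1/R$.

\smallskip\noindent{\em Step 4: uniformity in $P$.}
Choose $K$ and $C_0$ so that $\pi R\geq\lambda^4$. Let $\Omega$ be the event that $\sum_{|t|\leq n}(\sigma_t^2+X_t^2)\leq n^3$ and that, in each of the $O(\log n)$ possible systems of cells, at least half of the cells are usable. This event does not depend on $\delta$. By Markov's inequality and $q>1/2$, we have $\PP(\Omega)\to1$.

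Fix $P$. Let $R_1$ be the number of usable cells, and let $R_2$ be the number of those that make the stated contribution. Successive conditioning gives $\E[\exp\{(1-e^{-1})\pi R_1-R_2\}]\leq1$, so that
\[
\PP(R_1\geq R/2,\ R_2\leq\pi R/4)\leq e^{-\pi R/16}\leq e^{-\lambda^4/16}\;.
\]
On $\Omega$ and outside this event, the sum in (\ref{eq:low}) is $\gel1$ for this $P$.

On $\Omega$, we have $|U_t|\leq n^3$, so the minimising polynomial satisfies $\sum_{t=1}^\ell P(t)^2\leq n^{14}$. This ball has dimension $k+1$, and hence a $1/n$-net with $\exp\{O(\log^3n)\}$ points. A union bound over the net has total probability at most $n^{-2}$. Passing from the minimiser to the nearest point of the net changes the square root of the sum by $O(1/n)$, which is negligible by (\ref{eq:B}).
\end{pf}

The relative accuracy with which $T_m$ can be estimated is $e_m=m^{1/2+d}I_m(n)^{-1/2}$. With $\chi=\{\kappa(1+d)-1\}/2>0$, we have
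\[
e_m=\max\big(m^\chi n^{-1/2},\ m^{1/2+d}n^{-1/\kappa}\big)\;.
\]
Direct computation gives
\begin{equation}\label{eq:e}
e_n=n^{1/2+d-1/\kappa}\;,\qquad e_m/m^\chi\text{ is nondecreasing}\;,\qquad e_m\leq m^{-\beta}\ \text{ for }m\leq n^{\gamma/\beta}\;.
\end{equation}
If $\kappa(2\beta+2d+1)\geq2$, the last inequality is an equality at $m=n^{\gamma/\beta}$.

\subsection{The upper bound}

We show that, under (M), (S) and (\ref{eq:B}),
\begin{equation}\label{eq:upper}
\PP_a\big(|\hat d_n-d|>B^Cn^{-\gamma}\big)\to0\quad\text{uniformly in }a\;.
\end{equation}
Theorem~\ref{thm:main}(i) follows from this and Lemma~\ref{lem:MS}, with $\lambda=n^{\varepsilon/C_0}$. All statements in this subsection hold with probability tending to one.

\smallskip\noindent{\em Step 1: the size of $\omega_m$.}
Clearly $v_t\lesssim k^2\sigma_t^2$. Conversely, $\PP(\xi_0\geq1)>0$, so every $t\in(n/2,n]$ has some $s\in[t-k,t)$ with $\sigma_s^2\leq X_s^2$. Then $\sigma_t^2\lesssim\sigma_s^2+\sum_{s\leq r<t}X_r^2\lesssim v_t$. Thus $\sigma_t^2\lesssim v_t\lel\sigma_t^2$ on all the blocks.

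Take a matrix $D$ of the family with $D_j\asymp I_j(\ell)$, and note that
\[
\delta^\top G_b\delta=\min_{\deg P\leq k}\sum_{t\in J_b}v_t^{-2}\Big\{\sum_{j<M}\delta_jX_{t-j}^2-P(t)\Big\}^2\;.
\]
By stationarity and Markov's inequality, the shifts of $\Omega$ and of the event in Lemma~\ref{lem:up} (with $N=\ell$) both occur for at least $B/2$ blocks. On such a block, $\delta^\top G_b\delta\lel\delta^\top D\delta$ for all $\delta$, which implies $\|G_b\delta\|_*^2\lel\delta^\top G_b\delta$.

The vector $\delta^{(b)}$ is determined before $J_b$ begins. So Lemma~\ref{lem:low} and a union bound over $m$ and $b$ give $\|w_b\|_2^2=\delta^{(b)\top}G_b\delta^{(b)}\gel\|u_b\|_*^2$ on these blocks. Now
\begin{equation}\label{eq:quad}
\|u_b-\alpha G_b\delta^{(b)}\|_*^2=\|u_b\|_*^2-2\alpha\|w_b\|_2^2+\alpha^2\|G_b\delta^{(b)}\|_*^2\;.
\end{equation}
Taking $\alpha=\lambda^{-C}$ shows that each of these blocks multiplies $\|u_b\|_*^2$ by at most $1-\lambda^{-C'}$. No block increases it. By (\ref{eq:B}), $\|u_{B+1}\|_*\leq e^{-\lambda^2}\|u_1\|_*$. Also $\|u_{B+1}\|_1\leq n^3\|u_{B+1}\|_*$ and $I_m(n)\lesssim B^4I_m(\ell)$. Since $\omega_m$ is a minimum over $D$, we obtain
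\begin{equation}\label{eq:omega}
\omega_m\lesssim\{m/I_m(\ell)\}^{1/2}\lesssim B^2m^{-d}e_m\quad\text{for all dyadic }m<M\;.
\end{equation}

\smallskip\noindent{\em Step 2: the noise.}
Let now $D$ be any matrix of the family. The minimiser of (\ref{eq:quad}) on $[0,1]$ satisfies $\alpha_b\|G_b\delta^{(b)}\|_*^2\leq\|w_b\|_2^2$. Telescoping therefore gives
\begin{equation}\label{eq:tele}
\sum_b\alpha_b^2\|w_b\|_2^2\leq\|u_1\|_*^2\;.
\end{equation}
Moreover $n^{-2}\leq\|u_1\|_*\leq1$, and the entries of $\delta^{(b)}$ are bounded by $1$.

The vector $w_b$ is not predictable, but it lies in the span of $k+2$ predictable vectors. Let $P_0,\dots,P_k$ be orthonormal polynomials on $J_b$, and put
\[
\mathbf x_t=\big((\mathbf X_b\delta^{(b)})_t,\,P_0(t)/v_t,\dots,P_k(t)/v_t\big)^\top\;.
\]
Let $\epsilon_t=\zeta_t/v_t$ if the predictable bound $\sigma_t^2\lesssim v_t$ of Step 1 holds at time $t$, and $\epsilon_t=0$ otherwise. With sums over $s\in J_b$, $s\leq t$, define
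\[
\Gamma_t=n^{-30}\mathrm{Id}+\sum_s\mathbf x_s\mathbf x_s^\top\;,\qquad Q_t=\Big\|\Gamma_t^{-1/2}\sum_s\mathbf x_s\epsilon_s\Big\|_2^2\;.
\]
As in Lai and Wei \cite{LW},
\[
\E[Q_t\mid\F_{t-1}]-Q_{t-1}\lesssim\mathbf x_t^\top\Gamma_t^{-1}\mathbf x_t\leq\log(\det\Gamma_t/\det\Gamma_{t-1})\;.
\]
Since $\E|X_0|^{2q}\lesssim1$, the value $Q^{(b)}$ of $Q_t$ at the end of the block has mean $\lesssim k\log n$. By Markov's inequality, the sum of the $Q^{(b)}$ over all $m$, $D$ and $b$ is at most $B^2$.

When $\sum_{t=1}^nX_t^2\leq n^3$, we can write $w_b=(\vartheta^\top\mathbf x_t)_{t\in J_b}$ with $\|\vartheta\|_2\leq n^8$. The Cauchy--Schwarz inequality gives $\langle w_b,\epsilon\rangle^2\leq Q^{(b)}(\|w_b\|_2^2+n^{-14})$. Together with (\ref{eq:tele}), this yields, for the selected $D$,
\begin{equation}\label{eq:noise}
\Big|\sum_b\alpha_b\langle w_b,\zeta/v\rangle\Big|\leq2B\omega_m\;.
\end{equation}

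\smallskip\noindent{\em Step 3: the long lags.}
Let $0\leq c'\leq\log n$ and $d/2\leq d'\leq2$. Put $f(x)=c-c'x^{d-d'}$, $\|f\|=\sup_{[1,n]}|f|$ and $\Delta_j=j^{-1-d}f(j)$. The numerator of $\mathbf y_b(c',d')$ at time $t$ is $\sum_{j<M}a_jX_{t-j}^2+\zeta_t+\mathcal R_t$, where, up to a term not depending on $t$,
\begin{align*}
\mathcal R_t={}&\sum_{j\geq M}(a_j-cj^{-1-d})(X_{t-j}^2-\mu)+\sum_{M\leq j<t}\Delta_j(X_{t-j}^2-\mu)\\
&+\sum_{s\leq0}\big\{c(t-s)^{-1-d}X_s^2-\mu\Delta_{t-s}\big\}\;.
\end{align*}
By (\ref{eq:sums}), the Euclidean norm over $t\in(n/2,n]$ of the first sum is $\lel n^{1/2+1/\kappa}M^{-1-d-\beta}$. The sequence $\Delta_j$ has at most two monotone pieces. Summation by parts and (\ref{eq:sums}) therefore bound the norm of the second sum by $\lambda^Cn^{1/2+1/\kappa}M^{-1-d}\|f\|$, simultaneously for all $(c',d')$.

Expand the third sum to order $k$ about the left end of $J_b$. The block has length $\ell\leq n/(2B)$ and lies to the right of $n/2$. So this sum differs on $J_b$ from a polynomial of degree $k$ by $\lesssim k^2B^{-k}(\sigma_1^2+\log n)\leq1/n$.

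By (\ref{eq:rec}), with $\mathbf a=(a_j)_{1\leq j<M}$,
\[
\hat T_m(c',d')-T_m=-\langle u_{B+1},\mathbf a\rangle+\sum_b\alpha_b\langle w_b,(\zeta+\mathcal R)/v\rangle\;.
\]
Each $w_b$ is orthogonal to the vectors $P/v$, and $v_t\geq1$. Also $n^{1/2+1/\kappa}M^{-1-d}\lesssim B^4/e_n$. Hence (\ref{eq:e}), (\ref{eq:omega}), (\ref{eq:tele}) and (\ref{eq:noise}) give, for all $m$, $c'$ and $d'$,
\begin{equation}\label{eq:err}
|\hat T_m(c',d')-T_m|\lesssim B\omega_m+\lambda^CB^6\,m^{-d}\,(m/n)^\chi\,\big(M^{-\beta}+\|f\|\big)\;.
\end{equation}

\smallskip\noindent{\em Step 4: the fit.}
We have $|T_m-T_m(c,d)|\lesssim m^{-d-\beta}$ and $T_m(c,d)/T_{2m}(c,d)=2^d+O(1/m)$. So (\ref{eq:err}) with $c'=0$ gives $\tilde d-d=o(1/\log n)$. Then (\ref{eq:err}) with $f=0$ shows that $(c,d)$ is $\beta$-admissible. Consequently the selected pair $(c',d')$, in which $d'=\hat d_n$, is also $\beta$-admissible. Applying (\ref{eq:err}) to this pair, we get
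\[
\Big|\sum_{m\leq j<2m}j^{-1-d}f(j)\Big|\lesssim B^9m^{-d}\big\{e_m+m^{-\beta}+(m/n)^\chi\|f\|\big\}\;.
\]
Use this at $m$ and at $4m$, for a dyadic $m\asymp n^{\gamma/\beta}B^{-3-10/\chi}$; note that $4m<M$. By (\ref{eq:e}) and the intermediate value theorem, there are $x\in[m,2m]$ and $x'\in[4m,8m]$ such that
\[
|f(x)|+|f(x')|\lesssim\Theta:=B^9m^{-\beta}+\|f\|/B\;.
\]
Since $|d-d'|\leq2/\log n$, the derivative of $f$ with respect to $\log x$ has constant sign on $[1,n]$ and is of order $c'|d-d'|$ there. Hence $c'|d-d'|\lesssim\Theta$ and $\|f\|\lesssim\Theta\log n$. The second bound implies $\Theta\lesssim B^9m^{-\beta}\leq B^Cn^{-\gamma}$. In particular $c-c'=f(1)\to0$, and the first bound proves (\ref{eq:upper}).

\subsection{The lower bound}\label{sec:lower}

We use two hypotheses that differ only at long lags, as Hall and Welsh \cite{HW} do for the tail index. The additional difficulty here is that their unobserved pasts differ too.

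Let $a=a^\circ$, $m=\lceil n^{\gamma/\beta}\rceil\leq n$ and $h=n^{-\gamma}\lambda^{-K}$, where $K$ is a large constant. Define
\[
a_j'=a_j\quad(0\leq j<m)\;,\qquad a_j'=\varpi\,(j/m)^{-h}a_j\quad(j\geq m)\;,
\]
where $\varpi=1+O(h)$ is chosen so that $a$ and $a'$ have the same sum. They then have the same $\mu$. The sequence $a'$ has memory parameter $d+h$ and scale constant $c\varpi m^h\to c$. Its remainders satisfy $r_j'=r_j$ for $j\geq m$, and
\[
j^\beta|r_j'-r_j|\lesssim hj^\beta\log(em/j)\lesssim hm^\beta\to0\qquad(j<m)\;.
\]
So $a'$ eventually lies in every $\U_\rho$. We show that the total variation distance between the laws of $(X_1,\dots,X_n)$ under $a$ and $a'$ tends to zero.

Build the processes $X$, $X'$ and $\bar X$, with coefficients $a$, $a'$ and $\bar a$ and common intercept $a_0$, on the same innovations. Since $|\log(a_j'/a_j)|\lesssim h\log(ej)$, there is $x=O(h)$ such that $a_j'\leq a_j^{1-x}\bar a_j^x$ and $a_j\leq(a_j')^{1-x}\bar a_j^x$. H\"older's inequality over chains gives $|\log(\sigma_s'^2/\sigma_s^2)|\leq x\log(\bar\sigma_s^2/a_0)$, and so
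\[
|\sigma_s'^2-\sigma_s^2|\lesssim h\,(\sigma_s^2+\sigma_s'^2)\log(\bar\sigma_s^2/a_0)\;.
\]
By Lemma~\ref{lem:mom}(i), the $L^r$ norm of the logarithm is $O(r)$ for $r\geq1$. With $p_1=p-1/\log n$, H\"older's inequality and (M) give $\E|\sigma_s'^2-\sigma_s^2|^{p_1}\lel h^{p_1}$. It follows as in (\ref{eq:sums}) that, w.h.p.,
\begin{equation}\label{eq:diff}
\Big\|\sum_sg_s(X_s'^2-X_s^2)\Big\|_2\lel h\Big(\sum_s\|g_s\|_2^{p_1}\Big)^{1/p_1}\;.
\end{equation}
For $\kappa>1$, we use here that $X'^2-X^2=\psi*(\zeta'-\zeta)+(\psi'-\psi)*\zeta'$ and $\|\psi'-\psi\|_1\lesssim\|a'-a\|_1\lesssim h$.

Let $\mathbf P$ and $\mathbf P'$ be the laws of $((z_s)_{s\leq0},X_1,\dots,X_n)$ under $a$ and $a'$. Given the preceding coordinates, $X_t$ is an independent innovation multiplied by $\sigma_t$ under $\mathbf P$, and by $\tilde\sigma_t$ under $\mathbf P'$, where
\[
\tilde\sigma_t^2=a_0+\sum_{1\leq j<t}a_j'X_{t-j}^2+\sum_{s\leq0}a_{t-s}'X_s'^2\;.
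\]
The differences $\delta_j=a_j'-a_j$ sum to zero, so
\[
\tilde\sigma_t^2-\sigma_t^2=\sum_{j=m}^n\delta_j(X_{t-j}^2-\mu)+\sum_{j>n}\delta_j(X_{t-j}^2-\mu)+\sum_{s\leq0}a_{t-s}'(X_s'^2-X_s^2)\;.
\]
Divide by $\sigma_t^2$ and take Euclidean norms over $1\leq t\leq n$, under $\mathbf P$. Since $|\delta_j|\lesssim ha_j\log(ej)$, the first term has norm $\lel h/e_m$ w.h.p., by Lemma~\ref{lem:up} and (\ref{eq:e}). The second has norm $\lel h/e_n$, by (\ref{eq:sums}). For the third, apply (\ref{eq:diff}) with
\[
\|g_s\|_2\lesssim\min\big\{(1+|s|)^{-1/2-d},\ n^{1/2}(1+|s|)^{-1-d}\big\}\;,
\]
which gives a norm $\lel h(1+1/e_n)$. Now $e_n\geq e_m\asymp n^{-\gamma}$, because $\kappa(2\beta+2d+1)\geq2$. So, if $K$ is large enough,
\[
\Lambda_t:=\sum_{s=1}^t(\tilde\sigma_s^2/\sigma_s^2-1)^2\quad\text{satisfies}\quad\mathbf P(\Lambda_n\leq1/\lambda)\to1\;.
\]

The sequence $\Lambda_t$ is predictable. Let $\mathbf Q$ be the law under which $X_t$ is generated with the scale $\tilde\sigma_t$ if $\Lambda_t\leq1/\lambda$, and with the scale $\sigma_t$ otherwise. By (\ref{eq:KL}) and the chain rule, $\mathrm{KL}(\mathbf P\,\|\,\mathbf Q)\lesssim1/\lambda$. Thus $\mathbf P-\mathbf Q\to0$ in total variation. Since $\mathbf Q$ and $\mathbf P'$ coincide on $\{\Lambda_n\leq1/\lambda\}$, also $\mathbf P-\mathbf P'\to0$ in total variation.

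Consequently, under one of the two hypotheses, any estimator errs by at least $h/2$ with probability at least $1/2-o(1)$. Note that $n^{-\gamma(d+h)}\sim n^{-\gamma(d)}$. Taking $\lambda=n^\eta$ with $\eta$ small and $\eta<\varepsilon/K$ proves Theorem~\ref{thm:main}(ii).\hfill$\Box$

\section{IARCH($\infty$) processes}\label{sec:iarch}

If $a^\circ$ is integrated and satisfies (\ref{eq:kappa}), then $\kappa=1$ by Lemma~\ref{lem:mom}(iv). The exponent no longer depends on the law of the innovations:
\[
\gamma(d)=\frac\beta{2\beta+d}\quad\text{if }\beta\geq\frac12\;,\qquad
\gamma(d)=\frac{2\beta}{2\beta+2d+1}\quad\text{if }\frac12-d\leq\beta\leq\frac12\;.
\]
In this case the small powers of $n$ in Theorem~\ref{thm:main} can be replaced by logarithms. Let $\U_\rho^1$ be the set of integrated sequences in $\U_\rho$.

\begin{thm}\label{thm:iarch}
Let $a^\circ\in\mathcal A_\beta$ be integrated and satisfy (\ref{eq:kappa}), and let $\rho>0$ be small enough. For every large enough $K$, there is $C$ such that the estimator with $B=\lceil\log^Kn\rceil$ satisfies
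\[
\lim_{n\to\infty}\ \sup_{a\in\U_\rho^1}\PP_a\big(|\hat d_n-d|>n^{-\gamma(d)}\log^Cn\big)=0\;.
\]
If (\ref{eq:KL}) holds and $\beta+d^\circ\geq1/2$, then, for some $C$,
\[
\liminf_{n\to\infty}\ \inf_{d_n^*}\ \sup_{a\in\U_\rho^1}\PP_a\big(|d_n^*-d|>n^{-\gamma(d)}\log^{-C}n\big)\geq\frac12\;.
\]
\end{thm}

\begin{pf}
The alternative $a'$ of Section~\ref{sec:lower} is integrated. In view of that section and of (\ref{eq:upper}), it suffices to check (M) and (S) on $\U_\rho^1$ with $\lambda=\log n$. Property (M) is Lemma~\ref{lem:mom}(iv) with $p=1-1/\log n$.

For (S), sum (\ref{eq:arch}) over $1\leq t\leq y$. Since $A_1=1$,
\begin{equation}\label{eq:drift}
\sum_{t=1}^y\zeta_t\leq-a_0y+Y\;,\qquad Y=\sum_{s=1}^yX_s^2\sum_{j>y-s}a_j\;.
\end{equation}
So a martingale has to offset a linear drift, which it can only do if $\sigma_t^2$ takes large values.

Let $x=\lambda^C$. We bound the probability that $\max_{t\leq y}\sigma_t^2<y/x^2$. This event is empty unless $y>a_0x^2$. We have $\E[Y^q]\lesssim\sum_{i=1}^yi^{-dq}\lesssim y^{1-dq}$, so that
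\[
\PP(Y>a_0y/2)\lesssim y^{1-q(1+d)}\lesssim x^{-2\{q(1+d)-1\}}\;.
\]
By (M), $\PP(\sum_{t\leq y}\sigma_t^2>xy)\lesssim\lambda x^{-p}$. Outside these two events, $\max_{t\leq y}\sigma_t^2<y/x^2$ implies $\sum_{t\leq y}\sigma_t^4\leq y^2/x$, while $\sum_{t\leq y}\zeta_t\leq-a_0y/2$ by (\ref{eq:drift}). Stop the martingale just before the predictable sum $\sum_t\sigma_t^4$ exceeds $y^2/x$. Chebyshev's inequality then shows that this has probability $\lesssim1/x$. For $C$ large, all three bounds are below any prescribed power of $1/\lambda$.
\end{pf}

\noindent{\em Comments on Theorem~\ref{thm:iarch}.}
\begin{enumerate}[(i)]
\item For $\kappa=1$ and $a_j\geq1/n$, we have $I_j(n)\asymp n/a_j$. This is the information in $n$ independent draws from the distribution $\{a_j\}_{j\geq1}$. Accordingly, $n^{-\beta/(2\beta+d)}$ is the rate of Hall and Welsh \cite{HW} for the tail index of that distribution. Since $d<1$, it is faster than the Gaussian rate $n^{-\beta/(2\beta+1)}$ of \cite{GRS}.
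\item The largest $X_t^2$ in the sample is of order $n$, up to logarithms, and governs the volatility for about $n^{1/(1+d)}$ steps. The optimal lag $n^{\gamma/\beta}$ exceeds this duration exactly when $\beta<1/2$. This explains the change of formula at $\beta=1/2$.
\item Assumption (\ref{eq:kappa}) is automatic for integrated sequences with $d>1/2$. For weak disorder, in particular for $\xi_0=1\pm\epsilon$ with $\epsilon$ small, the proof of \cite[Theorem 2.3]{DGLT} verifies the criterion of \cite[Proposition 2.5]{DGLT}. This gives $\E[Z_j^p]\lesssim a_j^p$ for some $p\in(1/(1+d),1)$, and so $\E[S^p]<\infty$. The general case follows because $S^p$ is concave in each $\xi_j$, and every nondegenerate law with mean one dominates such a two-point law in the convex order.
\end{enumerate}

\begin{cor}
Consider a FIGARCH process with positive coefficients $a_j\sim cj^{-1-d}$ that satisfies (\ref{eq:kappa}). This is the case, in particular, if
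\[
\sum_{j\geq1}a_j\log a_j+\E[z_0^2\log z_0^2]>0\;.
\]
Then the estimator of Theorem~\ref{thm:iarch}, which uses neither the orders nor the parametric form of the model, satisfies $\hat d_n-d=O_P(n^{-1/(2+d)}\log^Cn)$. Under (\ref{eq:KL}), this rate is minimax up to a power of $\log n$ over the integrated sequences of any small neighbourhood in $\mathcal A_1$.
\end{cor}

\begin{pf}
The coefficients of $(1-x)^d$ are $j^{-1-d}\{1+O(1/j)\}/\Gamma(-d)$. Convolution with a geometrically decaying sequence preserves an expansion of this form, so $a\in\mathcal A_1$. Under the displayed condition, $\E|X_0|^{2p}<\infty$ for all $p<1$ by \cite[Section 3]{DRS}. Now apply Theorem~\ref{thm:iarch} with $\beta=1$.
\end{pf}

\section{Open problems}\label{sec:open}

\begin{enumerate}[(i)]
\item When $\kappa(2\beta+2d+1)<2$, which for integrated processes means $\beta+d<1/2$, we have proved only the upper bound, with exponent $\beta$. The relevant lags then exceed the sample size. We expect this exponent to be optimal, but revealing the past innovations, as in Section~\ref{sec:lower}, gives away too much information to prove it.
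\item Our bounds leave a logarithmic gap in the integrated case, and a gap of an arbitrarily small power of $n$ in general. The exact order of the risk and the price of adaptation to $\beta$ remain to be found.
\item The estimator was built for the proof, and its tuning constants are far too conservative for practice. An asymptotically normal estimator with nearly the same rate would be valuable.
\item We have assumed stationarity and (\ref{eq:kappa}). The optimal rate for a recursion that is started at a finite time and has no stationary version is not covered by our results.
\end{enumerate}

\end{document}
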